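\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Open books that become positive after two stabilisations]{Non-positive open books of genus one that become positive after two stabilisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Brejevs and Wand that a certain infinite family of genus one open books is Stein-fillable but admits no positive factorisations. Two stabilisations and two lantern relations turn each monodromy into an explicit positive word, while a count of twists and a calculation in homology rule out such a word on the original page.
\end{abstract}
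\maketitle

\section{Introduction}
\label{sec:intro}

By work of Giroux~\cite{Gi}, Loi and Piergallini~\cite{LP}, Akbulut and \"Ozba\u{g}c{\i}~\cite{AO} and Plamenevskaya~\cite{Pl}, the Stein-fillable contact 3-manifolds are precisely those supported by an open book whose monodromy is a product of positive Dehn twists. The choice of open book matters. Wendl~\cite{We} showed that any planar one will do, but Wand~\cite{Wa} and Baker, Etnyre and Van Horn-Morris~\cite{BEV} found Stein-fillable open books of genus two with no positive factorisation. Brejevs and Wand~\cite{BW} then gave examples on the two-holed torus $\Sigma_{1,2}$, and later~\cite{BW2} different examples on the one-holed torus.

Both halves of the proof in~\cite{BW} draw on substantial results. For fillability, Conway's algorithm~\cite{Co} identifies the first open book of the family with a transverse surgery on the trefoil. This is tight by a Heegaard Floer theorem of Hedden and Plamenevskaya~\cite{HP}, and Kirby calculus shows it to be a lens space, where tight structures are known to be Stein-fillable. For non-positivity, Luo's presentation of the mapping class group~\cite{Lu} reduces the problem to a second surgery, a Seifert fibred space that has no Stein filling by a theorem of Lecuona and Lisca~\cite{LL}. Our aim is to prove the theorem with none of these ingredients, working entirely with curves on surfaces.

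Let $\delta_1,\delta_2\subset\Sigma_{1,2}$ be curves parallel to the boundary components $B_1,B_2$. Let $\alpha$ and $\beta$ be curves meeting transversely in one point, and let $\gamma$ be the boundary of a regular neighbourhood of $\alpha\cup\beta$.

\begin{thm}[\cite{BW} for $n\geqslant0$]
\label{thm:main}
For every $n\geqslant-1$, the open book $(\Sigma_{1,2},\varphi_n)$, where
\[
\varphi_n=\tau_\alpha\tau_\beta\tau_\gamma^{-1}\tau_{\delta_1}\tau_{\delta_2}^{4+n},
\]
supports a Stein-fillable contact manifold, and $\varphi_n$ has no positive factorisation.
\end{thm}

\begin{rem}
The proof exhibits a filling: up to conjugation, two stabilisations turn $\varphi_n$ into a product of $n+6$ positive twists on $\Sigma_{2,2}$. The extra case $n=-1$ needs no extra work. It corresponds to $(+4)$-surgery on the trefoil, for which Mark and Tosun~\cite{MT} obtained a symplectic filling as the complement of a symplectic disc.
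\end{rem}

Several of our tools are borrowed. The map $\rho$ of Section~\ref{sec:fillable} is the simplest of the swap maps of Baykur and Van Horn-Morris~\cite[Section~3.2]{BV}; our point is that its two twists can be supplied by stabilising. Half twists exchanging boundary components also feature in the theory of spinal open books and nearly Lefschetz fibrations~\cite{MRW,BRW}, and stabilisations were combined with the lantern relation by Lisca and Stipsicz~\cite{LS}. Counting twists in genus one by abelianising is standard (cf.~\cite{BMV}), and the idea of splitting off $3+n$ boundary twists comes from~\cite{BW}.

Section~\ref{sec:defs} lists the standard facts that we use. We prove the first assertion of Theorem~\ref{thm:main} in Section~\ref{sec:fillable} and the second in Section~\ref{sec:non-positive}.

\section{Basic definitions and facts}
\label{sec:defs}

Surfaces are compact and oriented, and curves are simple and closed. We write $\Sigma_{g,b}$ for the surface of genus $g$ with $b$ boundary components, $\Gamma_\Sigma$ for the \emph{mapping class group} of $\Sigma$ relative to its boundary, and $\tau_c$ for the positive (right-handed) Dehn twist about $c$. Maps are composed from right to left, so that $f\tau_c=\tau_{f(c)}f$, and are extended by the identity to larger surfaces. A \emph{positive factorisation} is an expression of a mapping class as a product of positive twists about curves that do not bound discs.

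An \emph{open book} is a pair $(\Sigma,\varphi)$ with $\partial\Sigma\neq\varnothing$ and $\varphi\in\Gamma_\Sigma$. A \emph{(positive) stabilisation} of it is an open book $(\Sigma\cup H,\tau_c\varphi)$, where $H$ is a 1-handle whose co-core meets $c$ transversely in one point. Every open book supports a contact 3-manifold, unique up to contactomorphism. We need only two facts from contact topology~\cite{Gi,LP,AO,Pl}, both of which are explained in~\cite{Et}.
\begin{enumerate}
\item[(A)] Stabilisation and conjugation of the monodromy preserve the supported contact manifold. Since $fg$ is conjugate to $gf$, a stabilising twist may therefore be inserted anywhere in a word for the monodromy.
\item[(B)] If the monodromy is a product of positive twists about homologically non-trivial curves, then the supported contact manifold is Stein-fillable.
\end{enumerate}

We also use the \emph{lantern relation}~\cite[Proposition~5.1]{FM}. Let $z$ be a curve in a four-holed sphere with two boundary components on each side. Then the product of the four boundary twists equals $\tau_z\tau_x\tau_y$, where $x$ and $y$ split the boundary components into pairs in the other two ways. More precisely, the sphere can be drawn as a disc with three holes in a row, with any chosen boundary component as the middle hole, so that $x$ is the convex curve around the left and middle holes, $y$ is the convex curve around the middle and right holes, and $z$ encloses the left and right holes. This is shown on the left of Figure~\ref{fig:lanterns}, with $z=\gamma$.

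\section{A positive stabilisation of $(\Sigma_{1,2},\varphi_n)$}
\label{sec:fillable}

In this section we remove the negative twist from $\varphi_n$. One lantern relation trades $\tau_\gamma^{-1}$ for $\tau_\alpha^{-1}$. A second would absorb $\tau_\alpha^{-1}$, except that the two pairs of pants it requires overlap along $\delta_2$. We stabilise in order to move one of them onto a new hole.

\subsection{Producing a half twist by stabilising twice}

Let $\mu$ be an embedded arc joining distinct boundary components $B_1$ and $B_2$ of a surface $\Sigma$. Attach a 1-handle $H$ at the ends of $\mu$. Attach a second 1-handle $H'$ to $B_1$, with its feet immediately on either side of the foot of $H$, and put $\widehat\Sigma=\Sigma\cup H\cup H'$.

The sub-surface $\Sigma\cup H'$ is a copy of $\Sigma$ with one new hole $B_3$, and in it $\mu$ runs from $B_2$ to $B_3$. Let $\delta_2\subset\Sigma$ and $\delta_3\subset\Sigma\cup H'$ be curves parallel to these two holes, and let $\Sigma^\circ$ be $\Sigma\cup H'$ with the two thin collars that they cut off removed. Finally, let $\sigma$ be the union of $\mu$ and the core of $H$, and set
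\[
\sigma'=\tau_{\delta_2}^{-1}\tau_{\delta_3}^{-1}(\sigma),\qquad \rho=\tau_{\sigma'}\tau_\sigma .
\]

\begin{prop}
\label{prop:swap}
For any $f,g\in\Gamma_\Sigma$, the open books $(\Sigma,fg)$ and $(\widehat\Sigma,f\rho g)$ support the same contact manifold. Moreover, up to isotopy, $\rho$ restricts on $\Sigma^\circ$ to the right-handed half twist about $\mu$ that exchanges $\delta_2$ and $\delta_3$.
\end{prop}

\begin{proof}
The curve $\sigma$ lies in $\Sigma\cup H$ and crosses the co-core of $H$ once. The co-core of $H'$ misses $\sigma$ and $\delta_2$ and meets $\delta_3$ once. As $\delta_3$ meets $\sigma$ once, $\sigma'$ crosses this co-core once. The first claim follows by applying (A) to $H$ and then to $H'$.

The curves $\delta_2,\sigma,\delta_3$ form a chain. Hence their regular neighbourhood $N$ is the double cover of a disc branched at four collinear points, and the standard braid generators $s_1,s_2,s_3$ lift to $\tau_{\delta_2},\tau_\sigma,\tau_{\delta_3}$ \cite[Section~9.4]{FM}. We have
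\[
\rho=(\tau_{\delta_2}^{-1}\tau_{\delta_3}^{-1})(\tau_\sigma\tau_{\delta_2}\tau_{\delta_3}\tau_\sigma).
\]
The first factor can be supported off $\Sigma^\circ$. The second is the lift of $s_2s_1s_3s_2$, which is a single positive crossing with both strands doubled. In other words, this braid is the right-handed half twist exchanging a disc around the first two branch points with a disc around the last two. These discs lift to annuli about $\delta_2$ and $\delta_3$. Their complement lifts to two disjoint pairs of pants, each containing one component of $\partial N$, so the lift preserves each of them and acts on it by a right-handed half twist. Up to isotopy, one of the two is $N\cap\Sigma^\circ$, and the second claim follows.
\end{proof}

\subsection{Two lantern relations}

We now apply this construction to $\Sigma=\Sigma_{1,2}$, for which $\widehat\Sigma\cong\Sigma_{2,2}$.

\begin{figure}[ht]
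\centering
\begin{tikzpicture}[font=\small]
\begin{scope}
\draw (0,0.45) ellipse (2.8 and 1.8);
\draw[line cap=round,double=white,double distance=6.2mm]
  (-1.6,0) .. controls (-1.6,1.7) and (1.6,1.7) .. (1.6,0);
\draw[rounded corners=4mm] (-2.05,-0.41) rectangle (0.45,0.41);
\draw[rounded corners=5mm] (-0.55,-0.53) rectangle (2.15,0.53);
\foreach \t in {-1.6,0,1.6} \draw[thick,fill=white] (\t,0) circle (0.24);
\node at (-1.6,0) {$\scriptstyle\alpha$};
\node at (1.6,0) {$\scriptstyle\alpha$};
\node at (0,0) {$\scriptstyle B_2$};
\node at (-1,-0.65) {$x$};
\node at (1,-0.78) {$y$};
\node at (0,1.82) {$\gamma$};
\node at (-2.45,1.8) {$B_1$};
\end{scope}
\begin{scope}[xshift=6.2cm]
\draw (0,0.45) ellipse (2.8 and 1.8);
\draw[line cap=round,double=gray!25,double distance=8mm] (-1.6,0)--(0,0);
\draw[line cap=round,double=gray!25,double distance=8mm] (1.6,0)--(0,1.5);
\draw[dashed] (0,0)--(0,1.5);
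\foreach \t in {-1.6,0,1.6} \draw[thick,fill=white] (\t,0) circle (0.24);
\draw[thick,fill=white] (0,1.5) circle (0.24);
\node at (-1.6,0) {$\scriptstyle\alpha$};
\node at (1.6,0) {$\scriptstyle\alpha$};
\node at (0,0) {$\scriptstyle\delta_2$};
\node at (0,1.5) {$\scriptstyle\delta_3$};
\node at (-0.2,0.72) {$\mu$};
\node at (-0.8,-0.65) {$x$};
\node at (1.55,1.2) {$\rho(y)$};
\end{scope}
\end{tikzpicture}
\caption{On the left: $\Sigma_{1,2}$ cut along $\alpha$. On the right: $\Sigma^\circ$ cut along $\alpha$, with the pairs of pants $P_x$ and $\rho(P_y)$ shaded.}
\label{fig:lanterns}
\end{figure}

\begin{thm}
\label{thm:fillable}
For $n\geqslant-1$, the contact manifold supported by $(\Sigma_{1,2},\varphi_n)$ is Stein-fillable.
\end{thm}

\begin{proof}
Cutting $\Sigma_{1,2}$ along $\alpha$ gives a four-holed sphere in which $\gamma$ separates the two copies of $\alpha$ from $B_1$ and $B_2$. Draw it as in Section~\ref{sec:defs}, with $z=\gamma$ and with $B_2$ as the middle hole. The left and right holes are then the copies of $\alpha$, and $B_1$ is the outer boundary. The lantern relation $\tau_\alpha^2\tau_{\delta_1}\tau_{\delta_2}=\tau_\gamma\tau_x\tau_y$ gives $\tau_\gamma^{-1}\tau_{\delta_1}\tau_{\delta_2}=\tau_\alpha^{-2}\tau_x\tau_y$. Putting $\beta'=\tau_\alpha(\beta)$, we obtain
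\begin{equation}
\label{eq:first}
\varphi_n=\tau_{\beta'}\,\tau_\alpha^{-1}\,(\tau_x\tau_{\delta_2})\,(\tau_y\tau_{\delta_2})\,\tau_{\delta_2}^{n+1}.
\end{equation}
Let $P_x$ be the pair of pants bounded by $x$, $\delta_2$ and the left hole, and $P_y$ the one bounded by $y$, $\delta_2$ and the right hole. Each is a neighbourhood of two holes and the straight segment between them.

Apply Proposition~\ref{prop:swap} to the arc $\mu$ running straight up from $B_2$ to $B_1$, so that the new hole lies directly above the middle one. A right-handed half twist turns anticlockwise, so it carries the middle hole up on the right of $\mu$ and the new hole down on the left. (With the opposite drawing convention, let $\mu$ run straight down.) During this motion the straight segment from the right hole to the rising hole meets no other hole. Thus $\rho(P_y)$ is a neighbourhood of the right hole, the new hole and the straight segment between them. In particular, it is disjoint from $P_x$; see Figure~\ref{fig:lanterns}.

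When we re-glue the two copies of $\alpha$, the pairs of pants $P_x$ and $\rho(P_y)$ join to form a four-holed sphere, in which $\alpha$ separates $x$ and $\delta_2$ from $\rho(y)$ and $\delta_3$. Its lantern relation reads
\begin{equation}
\label{eq:second}
\tau_x\tau_{\delta_2}\tau_{\rho(y)}\tau_{\delta_3}=\tau_\alpha\tau_p\tau_q,
\end{equation}
where each of the curves $p$ and $q$ cobounds a pair of pants with $\delta_3$ and one of $x$, $\delta_2$.

Now insert $\rho$ between the two brackets in~\eqref{eq:first}. By Proposition~\ref{prop:swap}, this does not change the contact manifold. Using $\rho(\delta_2)=\delta_3$ and then~\eqref{eq:second}, we find that the new monodromy is
\begin{align*}
\tau_{\beta'}\,\tau_\alpha^{-1}\,(\tau_x\tau_{\delta_2})\,\rho\,(\tau_y\tau_{\delta_2})\,\tau_{\delta_2}^{n+1}
&=\tau_{\beta'}\,\tau_\alpha^{-1}\,(\tau_x\tau_{\delta_2}\tau_{\rho(y)}\tau_{\delta_3})\,\rho\,\tau_{\delta_2}^{n+1}\\
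&=\tau_{\beta'}\,\tau_p\,\tau_q\,\tau_{\sigma'}\,\tau_\sigma\,\tau_{\delta_2}^{n+1}.
\end{align*}
All curves in this positive word are homologically non-trivial. Indeed, $\beta'$ meets $\alpha$ once, $\sigma$ and $\sigma'$ each meet $\delta_2$ once, and $p$ and $q$ meet the co-core of $H'$ an odd number of times, because $\delta_3$ meets it once while $x$ and $\delta_2$ miss it. The theorem follows from (B).
\end{proof}

\section{Obstructing positive factorisations of $\varphi_n$}
\label{sec:non-positive}

It remains to show that no positive word exists on $\Sigma_{1,2}$ itself. Recall that $\Gamma_{\Sigma_{1,1}}$ is the three-strand braid group, with the twists about two curves meeting once as its standard generators, and that the boundary twist is the sixth power of their product \cite[Section~3.6.4 and Proposition~4.12]{FM}. The exponent sum $\Gamma_{\Sigma_{1,1}}\to\mathbb Z$ therefore sends the boundary twist to $12$. It sends every twist about a non-separating curve to $1$, since these twists are all conjugate.

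\begin{lem}
\label{lem:count}
If $\varphi_n$ has a positive factorisation, then $\varphi'=\tau_\alpha\tau_\beta\tau_\gamma^{-1}\tau_{\delta_1}\tau_{\delta_2}$ is a product of two Dehn twists.
\end{lem}

\begin{proof}
For $i=1,2$, let $e_i\colon\Gamma_{\Sigma_{1,2}}\to\mathbb Z$ be the homomorphism given by capping off the boundary component other than $B_i$ with a disc and taking the exponent sum. A separating curve in $\Sigma_{1,2}$ that does not bound a disc cuts off a planar piece containing $B_1$, $B_2$ or both. Hence the values on positive twists are as follows:
\[
\begin{array}{c|cccc}
 & \text{non-separating} & \delta_1 & \delta_2 & \text{cutting off }B_1\cup B_2\\ \hline
e_1 & 1 & 12 & 0 & 12\\
e_2 & 1 & 0 & 12 & 12
\end{array}
\]
Since $e_1(\varphi_n)=2$, a positive factorisation consists of exactly two non-separating twists and some copies of $\tau_{\delta_2}$. Since $e_2(\varphi_n)=2+12(3+n)$, there are exactly $3+n$ such copies. They are central, and cancelling them leaves $\varphi'$.
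\end{proof}

The next statement completes the proof of Theorem~\ref{thm:main}.

\begin{thm}
For $n\geqslant-1$, the class $\varphi_n\in\Gamma_{\Sigma_{1,2}}$ has no positive factorisation.
\end{thm}

\begin{proof}
For a mapping class $f$ and an oriented curve or properly embedded arc $c$, the difference $f(c)-c$ defines a class in $H_1(\Sigma_{1,2})$, a free abelian group with basis $[\alpha],[\beta],[\delta_2]$. A Dehn twist changes $c$ by a multiple of the twisting curve. So if $f$ is a product of two twists, all these classes lie in a subgroup of rank at most two.

Now take $f=\varphi'$. Orient $\alpha$ and $\beta$ so that $[\tau_\alpha(\beta)]=[\beta]+[\alpha]$ and $[\tau_\beta(\alpha)]=[\alpha]-[\beta]$. Let $c$ be an arc from $B_1$ to $B_2$ disjoint from $\gamma$. If $\delta_1$ and $\delta_2$ are oriented so as to be homologous, then $c$ crosses them with the same sign. Therefore
\[
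[\varphi'(\beta)-\beta]=[\alpha],\qquad
[\varphi'(\alpha)-\alpha]=-[\alpha]-[\beta],\qquad
[\varphi'(c)-c]=\pm2[\delta_2].
\]
These three classes are linearly independent. Hence $\varphi'$ is not a product of two twists, and Lemma~\ref{lem:count} gives the result.
\end{proof}

\end{document}
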